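# Optimal Weak Error of a Positivity-Preserving Dean–Kawasaki Equation with Smooth Mean-Field Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We approximate the empirical measure of $N$ diffusions on $\mathbb T^d$, interacting through both the drift and the diffusion coefficient, by a regularized Dean–Kawasaki equation whose solutions are probability densities. The regularization first truncates the noise and then takes a matrix square root. For smooth coefficients and observables, the weak error is $O(N^{-2}/\log N)$ in every dimension, uniformly in the initial configuration. It is superpolynomially small if that configuration has no vacuum. The best previous rate for a positivity-preserving model was $N^{-1-2/(d+2)}\log N$ [DKP24, DJP25].

We also show that the previous exponent is sharp for the equation used in those works, and that $N^{-2}/\log N$ is optimal among uniformly parabolic equations with the Dean–Kawasaki drift and transport noise.

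**Keywords:** Dean–Kawasaki equation, mean-field systems, weak error, positivity preservation, conditional McKean–Vlasov equation.
**A.M.S. subject classification:** 60H15, 60H35, 60K35

## Table of contents

1. Introduction
2. Existence and Uniqueness
3. Itô's formula and Kolmogorov equations
4. Weak-Error Estimation
5. Lower Bounds

A. Analytic Setup

## 1 Introduction

We are interested in continuum models for the particle system

$$dX^i_t=b(X^i_t,\rho^N_t)\,dt+\sqrt2\,\Sigma(X^i_t,\rho^N_t)\,dW^i_t,\qquad \rho^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\tag{1.1}$$

on $\mathbb T^d$, with independent Brownian motions $W^i$ and deterministic initial positions. Write $b[\mu]=b(\cdot,\mu)$, and likewise for other coefficients. Set $a=\Sigma\Sigma^t$ and $\mathcal L_\mu=a[\mu]:\nabla^2+b[\mu]\cdot\nabla$. The accuracy of a measure-valued model $m$ on an observable $\mathcal F$ is measured by

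$$\operatorname{Err}(\mathcal F):=\sup_{t\le T}\big|\mathbf E\mathcal F[\rho^N_t]-\mathbf E\mathcal F[m_t]\big|.$$

The model of Dean [Dea96] and Kawasaki [Kaw94] has to be regularized before it admits solutions with densities. Djurdjevac, Ji and Perkowski [DJP25] use

$$dm_t=\mathcal L^*_{m_t}m_t\,dt-\sqrt{\frac2N}\sum_{j\in\mathbb Z^d}\theta_j\nabla\cdot\big(f(m_t)\,e_j\,\Sigma[m_t]\,dB^j_t\big).\tag{1.2}$$

Here $(e_j)$ is a real Fourier basis, $(\theta_j)$ is a cutoff, $f$ is a Lipschitz approximation of the square root, and the $B^j$ are independent $d$-dimensional Brownian motions. With optimized parameters, their main theorem gives

$$\operatorname{Err}(\mathcal F)\lesssim N^{-1-2/(d+2)}\log N.\tag{1.3}$$

We keep the drift and the Itô interpretation, and regularize the noise differently:

$$dm_t=\mathcal L^*_{m_t}m_t\,dt-\sqrt2\sum_{j\in J}\nabla\cdot\big(m_t\,\sigma_j[m_t]\,\Sigma[m_t]\,dB^j_t\big).\tag{1.4}$$

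The set $J$ is finite, and the scalar functions $\sigma_j[\mu]$ depend nonlocally on $\mu$. Section 1.3 gives two explicit choices, the *spectral* and the *dyadic* noise. Neither depends on $b$, $\Sigma$ or $\mathcal F$.

### 1.1 Main Results

For both choices, (1.4) has a unique probabilistically strong $L^2$ solution with values in the probability densities (Corollary 2.3). Start it from a sufficiently fine mollification of $\rho_0^N$. Theorem 4.3 then gives three estimates.

First, for the spectral noise and smooth $b,\Sigma,\mathcal F$,

$$\operatorname{Err}(\mathcal F)\lesssim\frac1{N^2\log N}\tag{1.5}$$

in every dimension and for every initial configuration.

Second, the same equation satisfies

$$\operatorname{Err}(\mathcal F)\lesssim_p N^{-p}\quad\text{for every }p\tag{1.6}$$

if the initial configuration has no vacuum, in the sense of (4.1) below.

Third, (1.5) uses $10d+21$ derivatives of the data, but (1.3) can already be improved with four derivatives, as in [DJP25]. In that case the dyadic noise gives

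$$\operatorname{Err}(\mathcal F)\lesssim\tau_N:=\begin{cases}N^{-2},&d=1,\\ N^{-2}\log N,&d=2,\\ N^{-1-2/d},&d\ge3.\end{cases}\tag{1.7}$$

Two lower bounds complement these estimates. Both hold for free Brownian particles and fixed smooth observables. By Theorem 5.1, no uniformly parabolic choice of transport noise beats (1.5), even in the logarithm. By Theorem 5.2, the worst-case error of (1.2) is at least of order $N^{-1-2/(d+2)}(\log N)^{-2/(d+2)}$, however its parameters are tuned within the parabolic regime. A better exponent than (1.3) therefore requires a different regularization, and additional smoothness alone cannot provide it.

### 1.2 Literature Review and Notations

The unregularized equation has no martingale solutions other than empirical measures [KLvR19]. Fehrman and Gess [FG24] developed a solution theory for correlated Stratonovich noise. For Itô noise, the rate (1.3) was first proved for independent particles by Djurdjevac, Kremp and Perkowski [DKP24]. Its extension to (1.1) in [DJP25] is the work closest to ours.

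Higher orders are known for models that may become negative, provided the density is bounded from below. Cornalba and Fischer [CF23] obtained them for spatial discretizations, and [CFIR26] added interaction in the drift; see also [ACS26, CWZ26]. For independent particles, Damnjanović, Djurdjevac and Perkowski [DDP26] proved a superpolynomial rate for a spectral regularization. When the density may vanish, their bound is never better than $N^{-3/2}$. They leave open whether a positivity-preserving approximation can have higher order than that of [DKP24]. Estimates (1.5)–(1.7) answer this question affirmatively. In contrast to [DDP26], we work on a finite time interval and do not optimize the number of derivatives.

Several ingredients come from earlier work:

- The comparison of generators through the mean-field Kolmogorov equation follows [DJP25]. Iterating such a comparison to high order is the method of [CST22, CF23].
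- The representation of an SPDE by conditional laws goes back to [KX99].
- Noise normalized by the square root of a local mass appears in the modified Arratia flow [KvR19] and its mollification [Mar18]. See [Din22] for a related model with coloured noise.
- Our matrix cutoff is a spectral filter of the kind used for inverse problems [EHN96].
- The sum over scales behind (1.7) is familiar from quantization [DSS13].

The new points are the two noises, their covariance estimates, which hold for *every* probability measure and replace the entropy bound of [DKP24, DJP25], the control of vacuum in Section 4.1, and the lower bounds.

#### 1.2.1 Notation

We fix $T>0$ and $\kappa\in(0,1)$, and take $N\ge2$. Constants $c,C$ and those in $\lesssim$ may depend on $d,T,\kappa$, the coefficients and other fixed parameters. Except in Section 2, they never depend on $N$ or on the initial data.

Let $\mathcal P$ be the set of probability measures on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with the Wasserstein distance $\mathcal W_2$. Let $H_t$ be the kernel of $e^{t\Delta}$, and put $\langle j\rangle=(1+|j|^2)^{1/2}$. The functions $e_j(x)=\cos(2\pi j\cdot x)+\sin(2\pi j\cdot x)$, $j\in\mathbb Z^d$, form an orthonormal basis of $L^2(\mathbb T^d)$. Since $e_j^2+e_{-j}^2=2$,

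$$\sum_j\theta_j^2e_j(x)^2=\sum_j\theta_j^2\qquad\text{whenever }\theta_j=\theta_{-j}.\tag{1.8}$$

We fix a smooth even probability density $\eta$ supported in the unit ball, and write $\eta^\epsilon$ for its periodized rescaling to width $\epsilon\in(0,1]$.

The Lions derivative is $D_\mu G(\mu,y)=\nabla_y\frac{\delta G}{\delta\mu}(\mu,y)$. A function $G$ of $\mu$, and possibly of spatial variables, belongs to $\mathcal M_k$ if all $\nabla^\beta D_\mu^nG$ with $n+|\beta|\le k$ exist and are bounded and jointly Lipschitz. Here $\nabla^\beta$ acts on all spatial variables. The largest of these bounds and Lipschitz constants is $\|G\|_k$, and this norm is complete.

**Assumption 1.1.** *We have $b,\Sigma\in\mathcal M_k$ for some $k\ge4$, and $a\ge a_{\min}\mathrm{Id}$ with $a_{\min}>0$.*

For example, $b[\mu]=K*\mu$ and $\Sigma[\mu]=S(G*\mu)$ are admissible for every $k$ if $K,G,S$ are smooth and $SS^t$ is uniformly elliptic.

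### 1.3 Formal Derivation

Take $\Sigma=\mathrm{Id}$ for a moment. Tested against $\varphi$, the particle noise has quadratic variation $\frac2N\langle\mu,|\nabla\varphi|^2\rangle\,dt$. The noise of (1.4) has quadratic variation $2\sum_j|\langle\mu,\sigma_j\nabla\varphi\rangle|^2dt$. This leads to the following signed measures on $\mathbb T^{2d}$:

$$\mathcal C_\mu:=\sum_{j\in J}(\sigma_j[\mu]\mu)^{\otimes2},\qquad \mathcal D_\mu:=\frac1N\,\mu(dx)\,\delta_x(dy)-\mathcal C_\mu.\tag{1.9}$$

The defect $\mathcal D_\mu$ would vanish if $(\sqrt N\sigma_j)$ were an orthonormal basis of $L^2(\mu)$. On the other hand, we need the *stochastic parabolicity* condition

$$\sum_{j\in J}\sigma_j[\mu](x)^2\le\kappa\qquad\text{for all }x,\mu.\tag{1.10}$$

We therefore start from a family satisfying (1.10), and orthonormalize it only in those directions where this makes it smaller.

**Definition 1.2 (Spectral noise).** Fix $0<\gamma<1/(3d+3)$. Set $L=\lceil N^\gamma\rceil$ and $J=\{j\in\mathbb Z^d:|j|_\infty\le L\}$. Let $\phi_j=c_0\langle j\rangle^{-d}e_j$, where $c_0^2\sum_{j\in\mathbb Z^d}\langle j\rangle^{-2d}=\kappa$. With $g(u)=(u\vee1)^{-1/2}$ acting on symmetric matrices by functional calculus, define

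$$A[\mu]:=N\big(\langle\mu,\phi_i\phi_j\rangle\big)_{i,j\in J},\qquad \sigma_j[\mu]:=\sum_{i\in J}g(A[\mu])_{ji}\,\phi_i.$$

To see the relation with (1.2), formally take $J=\mathbb Z^d$ and $\phi_j=(N\delta)^{-1/2}e_j$. Then $A[m]$ is multiplication by $m/\delta$, and $m\sigma_j=N^{-1/2}f(m)e_j$ with $f(m)=m/\sqrt{m\vee\delta}$. Thus (1.2) truncates after taking the regularized square root, while Definition 1.2 truncates before.

The second construction collects mass from fine to coarse scales, and assigns a noise to a cell once it holds enough mass.

**Definition 1.3 (Dyadic noise).** Let $2^\ell\le N^{1/d}<2^{\ell+1}$. For $0\le l\le\ell$, take a smooth nonnegative partition of unity $(\psi_{l,z})_{z\in I_l}$ with $|I_l|\lesssim2^{ld}$ and supports of diameter $\lesssim2^{-l}$. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, zero on $(-\infty,1/\kappa]$ and one on $[2/\kappa,\infty)$. Starting from $R_\ell=1$, define for $l=\ell,\dots,0$

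$$u_{l,z}=R_l\psi_{l,z},\qquad n_{l,z}=N\langle\mu,u_{l,z}\rangle,\qquad w_{l,z}=\chi(n_{l,z})^2u_{l,z},\qquad R_{l-1}=R_l-\sum_zw_{l,z}.$$

Let $J$ be the set of pairs $(l,z)$, and put $\sigma_{l,z}[\mu]=\chi(n_{l,z})\,n_{l,z}^{-1/2}u_{l,z}$, read as zero if $n_{l,z}=0$.

Section 2 solves (1.4). Section 3 compares its generator with that of (1.1) and estimates $\mathcal D_\mu$. Section 4 shows that vacuum disappears after a time of order $1/\log N$ and proves the main theorem. Section 5 contains the lower bounds, and Appendix A collects three auxiliary facts.

## 2 Existence and Uniqueness

In this section $N$ is fixed. An *$L^2$ solution* is an adapted process with paths in $C([0,T],L^2)\cap L^2([0,T],W^{1,2})$ that satisfies the equation against smooth test functions.

**Lemma 2.1.** *Both noises satisfy (1.10), and $(x,\mu)\mapsto\sigma_j[\mu](x)$ is Lipschitz.*

**Proof.** For the spectral noise, $\|g(A)\|_{\rm op}\le1$ and (1.8) give $\sum_j\sigma_j^2\le\sum_j\phi_j^2\le\kappa$. The map $\mu\mapsto A[\mu]$ is Lipschitz. So is $A\mapsto g(A)$: if $A,A'$ have orthonormal eigenvectors $v_i,v'_j$ with eigenvalues $\lambda_i,\lambda'_j$, then in Frobenius norm

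$$|g(A)-g(A')|^2=\sum_{i,j}\big(g(\lambda_i)-g(\lambda_j')\big)^2(v_i\cdot v'_j)^2\le|A-A'|^2.$$

For the dyadic noise, $R_{l-1}=\sum_z(1-\chi(n_{l,z})^2)u_{l,z}$. Downward induction gives

$$0\le R_{l-1}\le R_l\le1,\qquad R_{-1}+\sum_{l,z}w_{l,z}=1,\tag{2.1}$$

and shows that all quantities in Definition 1.3 are Lipschitz in $(x,\mu)$. Since $u_{l,z}\le1$ and $\chi(n)=0$ for $n\le1/\kappa$, we have $\sigma_{l,z}^2\le\kappa w_{l,z}$. Summing proves (1.10). □

We first freeze the coefficients. Let $B=(B^j)$ be defined on a filtered space $\Omega$. Let an auxiliary probability space $\Omega'$ carry a Brownian motion $B'$ and an independent variable $Y_0$ with law $m_0\in\mathcal P\cap L^2$.

**Lemma 2.2.** *Let $\beta$ be a vector field and $v_*,(v_j)_{j\in J}$ matrix fields, all progressively measurable on $\Omega$ and bounded in $W^{1,\infty}$ uniformly in time and on $\Omega$. Suppose $v_*v_*^t\ge c\,\mathrm{Id}$, and put $\alpha=v_*v_*^t+\sum_jv_jv_j^t$. Then*

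$$du=\big[\nabla^2:(\alpha u)-\nabla\cdot(\beta u)\big]dt-\sqrt2\sum_j\nabla\cdot(uv_j\,dB^j),\qquad u_0=m_0,\tag{2.2}$$

*has a unique $L^2$ solution. It is the law $\nu_t$ over $\Omega'$ of the solution to*

$$dY=\beta(Y)\,dt+\sqrt2\sum_jv_j(Y)\,dB^j+\sqrt2\,v_*(Y)\,dB'.\tag{2.3}$$

**Proof.** Applying Itô's formula to $\varphi(Y)$ and integrating over $\Omega'$ shows that $\nu$ satisfies (2.2) against smooth test functions.

Suppose first that all spatial derivatives of the fields are uniformly bounded. Let $n\le0$ be an integer and $w=(1-\Delta)^{n/2}u$. The commutator of $(1-\Delta)^{n/2}$ with a smooth function has order $n-1$. Hence

$$\begin{aligned}&2\langle\nabla^2:(\alpha u)-\nabla\cdot(\beta u),u\rangle_{W^{n,2}}+2\sum_j\|\nabla\cdot(uv_j)\|_{W^{n,2}}^2\\&\qquad=-2\|v_*^t\nabla w\|_{L^2}^2+O(\|w\|_{W^{1,2}}\|w\|_{L^2})\le-c\|u\|_{W^{n+1,2}}^2+C\|u\|_{W^{n,2}}^2.\end{aligned}\tag{2.4}$$

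A linear equation with bounded operators satisfying this coercivity estimate has a unique variational solution in the triple $W^{n+1,2}\subset W^{n,2}\subset W^{n-1,2}$ [LR15, Theorem 4.2.4]. For $n+1<-d/2$, the set $\mathcal P$ is bounded in $W^{n+1,2}$. Both $\nu$ and the $L^2$ solution are then solutions in this triple, so they agree.

For $n=0$ there is no commutator, and (2.4) uses only the $W^{1,\infty}$ bounds. This gives existence and uniqueness of the $L^2$ solution for general fields. To identify it, mollify the fields in space. The resulting laws are bounded in $L^2(\Omega\times[0,T],W^{1,2})$ by (2.4), and they converge to $\nu$ by stability of (2.3). Thus $\nu$ lies in this space and solves (2.2). By [LR15, Theorem 4.2.5] it is continuous in $L^2$, so it is the $L^2$ solution. □

**Corollary 2.3.** *Under Assumption 1.1, for either noise and every $m_0\in\mathcal P\cap L^2$, equation (1.4) has a pathwise unique $\mathcal P$-valued $L^2$ solution. It is adapted to the filtration of $B$.*

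**Proof.** Given a continuous adapted $\mathcal P$-valued process $\mu$, apply Lemma 2.2 with

$$\beta=b[\mu_t],\qquad v_j=\sigma_j[\mu_t]\Sigma[\mu_t],\qquad v_*=\Big(1-\sum_j\sigma_j[\mu_t]^2\Big)^{1/2}\Sigma[\mu_t].$$

Then $\alpha=a[\mu_t]$ and $v_*v_*^t\ge(1-\kappa)a_{\min}\mathrm{Id}$. Call the solution $\Gamma(\mu)$. The $\mathcal P$-valued $L^2$ solutions of (1.4) are exactly the fixed points of $\Gamma$.

By Lemma 2.1, the coefficients are Lipschitz in $(x,\mu)$. The Burkholder–Davis–Gundy and Grönwall inequalities for (2.3) give

$$\mathbf E\sup_{s\le t}\mathcal W_2^2\big(\Gamma(\mu)_s,\Gamma(\mu')_s\big)\le C_N\int_0^t\mathbf E\,\mathcal W_2^2(\mu_s,\mu'_s)\,ds.$$

So an iterate of $\Gamma$ is a contraction. Picard iteration from the constant process $m_0$ gives adaptedness to $B$. □

## 3 Itô's formula and Kolmogorov equations

From now until the end of Section 4, Assumption 1.1 holds and $m$ is the solution from Corollary 2.3.

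### 3.1 Itô's Formula

For $\mathcal G\in\mathcal M_2$, define

$$\begin{aligned}\mathscr L\mathcal G[\mu]&=\big\langle\mu,\;a[\mu]:\nabla D_\mu\mathcal G[\mu]+b[\mu]\cdot D_\mu\mathcal G[\mu]\big\rangle,\\ h_{\mathcal G}[\mu](x,y)&=D_\mu^2\mathcal G[\mu](x,y):\big(\Sigma[\mu](x)\,\Sigma[\mu](y)^t\big),\\ \mathcal V_{\mathcal G}[\mu]&=\int h_{\mathcal G}[\mu](x,x)\,\mu(dx).\end{aligned}$$

**Proposition 3.1.** *Let $(\mathcal G_s)_{s\le t}$ be bounded in $\mathcal M_2$, with $\mathcal G$ and $\partial_s\mathcal G$ continuous in $(s,\mu)$. Then*

$$d\mathcal G_s[\rho_s^N]=(\partial_s+\mathscr L)\mathcal G_s[\rho^N_s]\,ds+\tfrac1N\mathcal V_{\mathcal G_s}[\rho^N_s]\,ds+dM'_s,\tag{3.1}$$

$$d\mathcal G_s[m_s]=(\partial_s+\mathscr L)\mathcal G_s[m_s]\,ds+\langle\mathcal C_{m_s},h_{\mathcal G_s}[m_s]\rangle\,ds+dM_s,\tag{3.2}$$

*where $M,M'$ are continuous martingales and*

$$d[M]_s=2\sum_j\big|\langle m_s,\sigma_j[m_s]\,\Sigma[m_s]^tD_\mu\mathcal G_s[m_s]\rangle\big|^2ds.\tag{3.3}$$

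**Proof.** Since $\mathcal P$ is compact, the Arzelà–Ascoli theorem shows that the derivatives of $\mathcal G_s$ up to order two are jointly continuous in all variables, including $s$. Identity (3.1) is the classical Itô formula for $\mathcal G_s[\frac1N\sum_i\delta_{x_i}]$; see also [DJP25, Proposition 3.5]. Identities (3.2) and (3.3) are the chain rule for the conditional law of an Itô process given a common noise [CD18, Section 4.3]. We apply it to (2.3), whose coefficients are bounded and whose common-noise coefficients are $\sqrt2\sigma_j\Sigma$. □

### 3.2 Comparison of the Generators

The two generators differ exactly by $\langle\mathcal D_\mu,h_{\mathcal G}[\mu]\rangle$. We measure this difference by

$$|\mathcal D_\mu|_n:=\sup\big\{|\langle\mathcal D_\mu,h\rangle|:\ h\in C(\mathbb T^{2d}),\ \|h\|_{W^{n,\infty}}\le1\big\}.$$

For the spectral noise, let $\mathcal B$ be the set of $\mu\in\mathcal P$ for which $A[\mu]$ has an eigenvalue smaller than one.

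**Lemma 3.2.** *For the spectral noise, every $\mu\in\mathcal P$ and all continuous $\varphi,h$,*

$$\sum_j\langle\mu,\sigma_j\varphi\rangle^2\le\frac1N\langle\mu,\varphi^2\rangle,\qquad|\langle\mathcal C_\mu,h\rangle|\le\frac{|J|}N\|h\|_\infty.\tag{3.4}$$

*Moreover, for every integer $q\ge d$,*

$$|\mathcal D_\mu|_{2q+d+1}\lesssim N^{-2}\,\mathbf 1_{\mathcal B}(\mu)+N^{-1}L^{-2q}.\tag{3.5}$$

**Proof.** Write $A=A[\mu]$. The Gram matrix of $(\sigma_j)$ in $L^2(\mu)$ is $N^{-1}Ag(A)^2\le N^{-1}\mathrm{Id}$. Thus $\xi\mapsto\sum_j\xi_j\sigma_j$ has norm at most $N^{-1/2}$ from $\mathbb R^J$ to $L^2(\mu)$. The same bound for its adjoint is the first inequality in (3.4). The second follows from $\langle\mu,|\sigma_j|\rangle^2\le1/N$.

In particular, the symmetric form $Q(\varphi,\psi)=\langle\mathcal D_\mu,\varphi\otimes\psi\rangle$ is nonnegative. Since $\langle\mu,\sigma_i\phi_j\rangle=N^{-1}(g(A)A)_{ij}$,

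$$\big(Q(\phi_i,\phi_j)\big)_{i,j\in J}=N^{-2}\big(A-A^2g(A)^2\big)=N^{-2}A(\mathrm{Id}-A)_+.\tag{3.6}$$

This matrix has operator norm at most $1/(4N^2)$, and it vanishes for $\mu\notin\mathcal B$. Hence $Q(e_j,e_j)\lesssim\langle j\rangle^{2d}N^{-2}\mathbf 1_{\mathcal B}(\mu)$ for $j\in J$. For $j\notin J$ we use

$$Q(e_j,e_j)\le2/N\le2\langle j\rangle^{2q}N^{-1}L^{-2q}.$$

The Cauchy–Schwarz inequality for $Q$ now gives, for all $i,j\in\mathbb Z^d$,

$$|Q(e_i,e_j)|\lesssim\langle i\rangle^q\langle j\rangle^q\big(N^{-2}\mathbf 1_{\mathcal B}(\mu)+N^{-1}L^{-2q}\big).$$

Finally, expand $h=\sum h_{ij}\,e_i\otimes e_j$. Since $\sum_{n\in\mathbb Z^{2d}}\langle n\rangle^{-2d-2}<\infty$, we have $\sum|h_{ij}|\langle i\rangle^q\langle j\rangle^q\lesssim\|h\|_{W^{2q+d+1,2}}$. This proves (3.5). □

**Lemma 3.3.** *For the dyadic noise and every $\mu\in\mathcal P$, we have $|\mathcal D_\mu|_0\le2/N$ and $|\mathcal D_\mu|_2\lesssim\tau_N$.*

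**Proof.** For $n_{l,z}>0$, let $\pi_{l,z}$ be the probability measure proportional to $u_{l,z}\mu$. The other indices contribute nothing. By definition, $(\sigma_{l,z}\mu)^{\otimes2}=N^{-1}\langle\mu,w_{l,z}\rangle\,\pi_{l,z}^{\otimes2}$. By (2.1), $\mathcal C_\mu$ is therefore a nonnegative measure of mass at most $1/N$. This gives the first claim.

Using (2.1) again and symmetrizing,

$$\begin{aligned}N\langle\mathcal D_\mu,h\rangle={}&\int R_{-1}(x)h(x,x)\,\mu(dx)\\&+\frac12\sum_{l,z}\langle\mu,w_{l,z}\rangle\iint\big[h(x,x)+h(y,y)-h(x,y)-h(y,x)\big]\,d\pi_{l,z}^{\otimes2}.\end{aligned}$$

The bracket is a mixed second difference, so it is $O(4^{-l}\|h\|_{W^{2,\infty}})$ on the support of $\pi_{l,z}^{\otimes2}$. Also $\sum_zw_{l,z}\le R_l$, and

$$\langle\mu,R_{l-1}\rangle=\frac1N\sum_z\big(1-\chi(n_{l,z})^2\big)n_{l,z}\le\frac{2|I_l|}{\kappa N}.$$

Together with $\langle\mu,R_\ell\rangle=1\lesssim2^{\ell d}/N$, this shows $\langle\mu,R_l\rangle\lesssim2^{ld}/N$ for $-1\le l\le\ell$. Therefore

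$$|\mathcal D_\mu|_2\lesssim N^{-2}\sum_{l=0}^\ell2^{l(d-2)}\lesssim\tau_N.\qquad\square$$

### 3.3 Kolmogorov Equations on the Space of Probability Measures

Let $\bar m^\mu_t$ be the law at time $t$ of the McKean–Vlasov diffusion with coefficients $b,\sqrt2\Sigma$ and initial law $\mu$. Put $\mathsf T_t\mathcal G[\mu]=\mathcal G[\bar m_t^\mu]$. We use the extension of [BLPR17, Theorem 7.2] to higher derivatives due to Chassagneux, Szpruch and Tse.

**Proposition 3.4** ([CST22]; see also [JL25, Theorem 2.11]). *Let $n\ge2$ and $b,\Sigma,\mathcal G\in\mathcal M_n$. Then $(\mathsf T_t\mathcal G)_{t\le T}$ is bounded in $\mathcal M_n$. For each $\mu$ it is continuously differentiable in $t$, and $\partial_t\mathsf T_t\mathcal G=\mathscr L\mathsf T_t\mathcal G$.*

The result is stated there on $\mathbb R^d$, and it applies on the torus by composing with the projection $\mathbb R^d\to\mathbb T^d$.

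The linear map $\mathcal G\mapsto(\mathsf T_t\mathcal G)_{t\le T}$ from $\mathcal M_n$ to $\ell^\infty([0,T],\mathcal M_n)$ has closed graph, because it is continuous for the supremum norms. Consequently,

$$\sup_{t\le T}\|\mathsf T_t\mathcal G\|_n\lesssim\|\mathcal G\|_n,\qquad2\le n\le k.\tag{3.7}$$

The compactness argument in Proposition 3.1 shows that $\mathscr L\mathsf T_t\mathcal G[\mu]$ is continuous in $(t,\mu)$. That proposition thus applies to $\mathcal G_s=\mathsf T_{t-s}\mathcal G$, for which $(\partial_s+\mathscr L)\mathcal G_s=0$.

## 4 Weak-Error Estimation

Lemma 3.2 already leads to the rate $N^{-2}$. To go further, we show that $m$ spends little time in $\mathcal B$.

### 4.1 Absence of Vacuum

In this subsection we use the spectral noise. Set

$$r=\frac1{40dL},\qquad\omega(\mu)=\inf_{x\in\mathbb T^d}\mu(B(x,r)).$$

Convolution with a probability measure does not decrease $\omega$. We say that $m_0$ has *no vacuum* if

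$$N\omega(m_0)\ge L^{2d+3}.\tag{4.1}$$

Choose a set $\mathcal Z$ of $O(L^d)$ points such that the balls $B(z,r)$, $z\in\mathcal Z$, cover $\mathbb T^d$. Choose smooth $\zeta_z$ with $\mathbf 1_{B(z,r)}\le\zeta_z\le\mathbf 1_{B(z,2r)}$ and $\|\zeta_z\|_{W^{3,\infty}}\lesssim L^3$.

**Lemma 4.1.** *There is a constant $C_1$ such that $N\min_z\langle\mu,\zeta_z\rangle\ge C_1L^{2d}$ implies $\mu\notin\mathcal B$.*

**Proof.** Let $\xi\in\mathbb R^J$ be a unit vector and $P=\sum_j\xi_j\phi_j$. Then $\|P\|_\infty\ge\|P\|_{L^2}\gtrsim L^{-d}$. Bernstein's inequality gives $\|\nabla P\|_\infty\le2\pi\sqrt d\,L\|P\|_\infty$. Hence $|P|\ge\frac12\|P\|_\infty$ on the ball of radius $3r$ around a maximum point of $|P|$. This ball contains some $B(z,2r)$, so

$$\xi\cdot A[\mu]\xi=N\langle\mu,P^2\rangle\gtrsim NL^{-2d}\min_z\langle\mu,\zeta_z\rangle.\qquad\square$$

**Lemma 4.2.** *There is a constant $C_2$ such that, for every $p$,*

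$$\mathbf P(m_t\in\mathcal B)\lesssim_pN^{-p}\qquad\text{for }C_2/\log N\le t\le T.$$

*If (4.1) holds, the bound is valid for all $t\in[0,T]$.*

**Proof.** We may assume that $N$ is large.

*Step 1: the mean-field flow.* Write $\bar m_t=\bar m_t^{m_0}$. By Lemma A.3,

$$\omega(\bar m_t)\gtrsim\max\big\{\omega(m_0),\,L^{-d}e^{-C/t}\big\}.$$

Choose $C_2$ so that $1-C/C_2>(3d+3)\gamma$. In both cases of the lemma we then have

$$N\omega(\bar m_t)\gtrsim L^{2d+3}.\tag{4.2}$$

*Step 2: relative fluctuations.* Fix such a time $t$ and a point $z\in\mathcal Z$. Let $\mathcal G_s=\mathsf T_{t-s}\langle\cdot,\zeta_z\rangle$ and $U_s=\mathcal G_s[m_s]$. Then

$$U_0=\langle\bar m_t,\zeta_z\rangle\ge\omega(\bar m_t),\qquad U_t=\langle m_t,\zeta_z\rangle.$$

We have $\mathcal G_s\ge0$, and $\|\mathcal G_s\|_2\lesssim L^3$ by (3.7). By (3.2) and (3.4), the drift of $U$ is $O(L^{d+3}/N)$. By (4.2), its total contribution is at most $U_0/4$ for large $N$. For the martingale part, (3.3), (3.4) and Lemma A.2 give

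$$\frac{d[M]_s}{ds}\lesssim\frac1N\big\langle m_s,|D_\mu\mathcal G_s[m_s]|^2\big\rangle\lesssim\frac{L^3}N\,U_s.$$

Let $\varsigma$ be the first time at which $|U_s-U_0|=U_0/2$. On $\{\varsigma\le t\}$ we have $|M_\varsigma|\ge U_0/4$ and $[M]_\varsigma\lesssim L^3U_0/N$. The exponential martingale inequality yields

$$\mathbf P(U_t\le U_0/2)\le2\exp(-cNU_0/L^3)\le2\exp(-c'L^{2d}).$$

*Step 3: conclusion.* Outside an event of probability $O(L^de^{-c'L^{2d}})$, we have $N\langle m_t,\zeta_z\rangle\gtrsim L^{2d+3}$ for all $z\in\mathcal Z$. Lemma 4.1 then gives $m_t\notin\mathcal B$. Since $L\ge N^\gamma$, the exceptional probability is $O(N^{-p})$. □

### 4.2 Proof of Main Theorem

**Theorem 4.3.** *Let Assumption 1.1 hold. Start (1.1) from arbitrary deterministic positions and (1.4) from any $m_0\in\mathcal P\cap L^2$. Put $\epsilon_0=\mathcal W_2(\rho_0^N,m_0)$.*

*(i) Use the spectral noise. Let $p\ge3$ be an integer and suppose $k\ge p/\gamma+2p+d+3$. Then, for all $\mathcal F\in\mathcal M_k$,*

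$$\operatorname{Err}(\mathcal F)\lesssim\|\mathcal F\|_k\Big(\epsilon_0+\frac1{N^2\log N}\Big).$$

*(ii) If in addition $m_0$ satisfies (4.1), then*

$$\operatorname{Err}(\mathcal F)\lesssim\|\mathcal F\|_k\,(\epsilon_0+N^{-p}).$$

*(iii) Use the dyadic noise, with $k=4$. Then, for all $\mathcal F\in\mathcal M_4$,*

$$\operatorname{Err}(\mathcal F)\lesssim\|\mathcal F\|_4\,(\epsilon_0+\tau_N).$$

*The constants are independent of $N$, $\mathcal F$ and the initial data.*

**Proof.** Define

$$E_n=\sup_{\|\mathcal G\|_n\le1}\operatorname{Err}(\mathcal G)\le2,\qquad\Delta_n=\int_0^T\mathbf E\,|\mathcal D_{m_s}|_n\,ds.$$

Both quantities are nonincreasing in $n$. Let $2\le n\le k$, $\|\mathcal G\|_n\le1$, $t\le T$ and $\mathcal G_s=\mathsf T_{t-s}\mathcal G$. Subtracting (3.2) from (3.1) and using (1.9), we obtain

$$\begin{aligned}\mathbf E\mathcal G[\rho_t^N]-\mathbf E\mathcal G[m_t]={}&\mathcal G_0[\rho_0^N]-\mathcal G_0[m_0]\\&+\frac1N\int_0^t\big(\mathbf E\mathcal V_{\mathcal G_s}[\rho_s^N]-\mathbf E\mathcal V_{\mathcal G_s}[m_s]\big)\,ds\\&+\int_0^t\mathbf E\langle\mathcal D_{m_s},h_{\mathcal G_s}[m_s]\rangle\,ds.\end{aligned}$$

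The middle term is again a weak error, for the deterministic observable $\mathcal V_{\mathcal G_s}$. By (3.7) and Lemma A.1,

$$E_n\lesssim\epsilon_0+N^{-1}E_{n-2}+\Delta_{n-2}.\tag{4.3}$$

For (i) and (ii), take $q=\lceil p/(2\gamma)\rceil$ and $n_0=2q+d+1$. Then $q\ge d$, $L^{-2q}\le N^{-p}$ and $n_0+2p\le k$. Apply (4.3) with $n=n_0+2p,\ n_0+2p-2,\dots,n_0+2$, and then use (3.5):

$$E_k\lesssim\epsilon_0+N^{-p}E_{n_0}+\Delta_{n_0}\lesssim\epsilon_0+N^{-p}+N^{-2}\int_0^T\mathbf P(m_s\in\mathcal B)\,ds.$$

By Lemma 4.2, the last integral is $O(1/\log N)$ in general and $O(N^{-p})$ under (4.1).

For (iii), Lemma 3.3 and (4.3) with $n=2$ give $E_2\lesssim\epsilon_0+N^{-1}$. With $n=4$ they then give $E_4\lesssim\epsilon_0+N^{-2}+\tau_N$. □

**Remark 4.4.** For $m_0=\eta^\epsilon*\rho_0^N$ we have $\epsilon_0\le\epsilon$ and $\omega(m_0)\ge\omega(\rho^N_0)$. The estimates do not deteriorate as $\epsilon\to0$, so (1.5)–(1.7) follow by taking $\epsilon$ small. In (i), the choice $\gamma=1/(3d+4)$ and $p=3$ gives $k=10d+21$. The equation does not depend on $p$, and it uses only $O(N^{\gamma d})$ Brownian motions.

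**Remark 4.5.** Suppose the initial positions are i.i.d. with a density bounded below by $N^{-1+\beta}$, where $\beta>(3d+3)\gamma$. A ball of radius $r/2$ then contains $\gtrsim N^\beta L^{-d}\gg L^{2d+3}$ particles on average. By Chernoff's bound and a union bound over an $r/2$-net, $\eta^\epsilon*\rho^N_0$ satisfies (4.1) outside an event of superpolynomially small probability. Conditioning on the initial positions gives (1.6). Any $\beta>0$ is covered by taking $\gamma$ small.

**Remark 4.6.** The regularity used in (iii) is a $W^{2,\infty}$ bound on $D^2_\mu\mathsf T_t\mathcal F$, together with enough regularity of $\mathcal V_{\mathsf T_t\mathcal F}$ to solve the Kolmogorov equation a second time. These are the same inputs as in the proof of (1.3); see [DJP25, Corollary 4.6 and Lemma 4.9].

## 5 Lower Bounds

In this section $b=0$, $\Sigma=\mathrm{Id}$ and $N$ is large. Identify $\mathbb T^d$ with $[-\frac12,\frac12)^d$, and let $x_*=(-\frac12,0,\dots,0)$. Put $S_i=\{|x_1|\le i/16\}$, and fix smooth even functions $\chi_i$ of $x_1$ with $\mathbf 1_{S_i}\le\chi_i\le\mathbf 1_{S_{i+1}}$.

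### 5.1 Uniformly Parabolic Equations

An isolated particle remains a point mass, whereas a uniformly parabolic equation spreads it out. A quadratic observable detects this for as long as the particle stays isolated.

**Theorem 5.1.** *Start one particle at $0$ and the others at $x_*$. There are $c>0$ and smooth $h_1,h_2$, independent of $N$, with the following property. Let $m$ be any continuous adapted $\mathcal P$-valued process, with any initial law, such that for all smooth $\varphi$*

$$d\langle m_t,\varphi\rangle=\langle m_t,\Delta\varphi\rangle\,dt+\sqrt2\sum_j\langle m_t,v_j(t)\cdot\nabla\varphi\rangle\,d\beta^j_t.$$

*Here the $\beta^j$ are independent real Brownian motions, and the $v_j$ are progressively measurable vector fields with $\sum_jv_j\otimes v_j\le\kappa\,\mathrm{Id}$. Then $\mathcal F_i[\mu]=\langle\mu^{\otimes2},h_i\rangle$ satisfy*

$$\max_{i=1,2}\operatorname{Err}(\mathcal F_i)\ge\frac c{N^2\log N}.$$

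This class contains (1.4) for every noise satisfying (1.10). It also contains (1.2) under condition (5.2) below.

**Proof.** Let $h_1(x,y)=\chi_2(x)\chi_2(y)(x_1-y_1)^2$, which is a finite sum of tensor products. By Itô's formula, the drift of $\mathcal F_1[m_s]$ is $\langle m_s^{\otimes2},\Lambda_s\rangle$, where

$$\Lambda_s=(\Delta_x+\Delta_y)h_1+2\sum_j\big(v_j(s,x)\otimes v_j(s,y)\big):\nabla_x\nabla_yh_1.$$

By Cauchy–Schwarz, the entries of $\sum_jv_j(x)\otimes v_j(y)$ are at most $\kappa$ in absolute value. Thus $\Lambda_s\ge4(1-\kappa)$ on $S_2\times S_2$. Moreover $|\Lambda_s|\le C_0$ everywhere, and $\Lambda_s=0$ outside $S_3\times S_3$. It follows that

$$\Lambda_s\ge h_2:=\big(4(1-\kappa)+C_0\big)\chi_1\otimes\chi_1-C_0\,\chi_3\otimes\chi_3.$$

Since $\mathcal F_1\ge0$, we obtain

$$\mathbf E\mathcal F_1[m_t]\ge\int_0^t\mathbf E\mathcal F_2[m_s]\,ds.\tag{5.1}$$

Take $t=1/(4096\log N)$. The probability that the first coordinate of some particle moves by $1/16$ before time $t$ is at most $2Ne^{-1/(1024t)}=2N^{-3}$. Outside this event, $\mathcal F_1[\rho^N_s]=0$ and $\mathcal F_2[\rho^N_s]=4(1-\kappa)N^{-2}$ for all $s\le t$. Hence (5.1) gives

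$$\operatorname{Err}(\mathcal F_1)+t\operatorname{Err}(\mathcal F_2)\ge4(1-\kappa)\,tN^{-2}-CN^{-3}.\qquad\square$$

### 5.2 The Pointwise Regularization

Consider (1.2) with $\theta$ even and finitely supported, and put $\Theta=\sum_j\theta_j^2$. Fix $K\ge1$, and assume that for some $\lambda>0$

$$|\theta_j|\le K,\qquad|f(u)|\le\min\{\lambda u,K\sqrt u\}\quad(u\ge0),\qquad\lambda^2\Theta\le\kappa N.\tag{5.2}$$

With $\lambda=\|f'\|_\infty$, the last inequality is the stochastic parabolicity condition on which [DKP24, DJP25] rely. The first two follow from their assumptions on $\theta$ and $f$. The parameters $\theta,f,\lambda$ may depend on $N$ in any way.

**Theorem 5.2.** *There are $c>0$ and observables $\mathcal F_3,\mathcal F_4\in\bigcap_k\mathcal M_k$, independent of $N$, with the following property. For all parameters satisfying (5.2) and all $\epsilon\in(0,1]$, there is an initial configuration such that any $\mathcal P$-valued $L^2$ solution of (1.2) with $m_0=\eta^\epsilon*\rho_0^N$ satisfies*

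$$\max_{i=3,4}\operatorname{Err}(\mathcal F_i)\ge cN^{-1}(N\log N)^{-2/(d+2)}.$$

**Proof.** Let $\mathcal F_3[\mu]=\langle\mu,1-\cos2\pi x_1\rangle$. If all particles start at $0$, its error at time zero is $\gtrsim\epsilon^2$. We may therefore assume $\epsilon^2\le1/N$.

Let $\varphi=x_1\chi_2$ and $\mathcal F_4[\mu]=\langle\mu,\varphi\rangle^2$. We use configurations invariant under $x\mapsto-x$. Since $\varphi$ is odd, $\langle\rho^N_t,\varphi\rangle$ and $\langle m_t,\varphi\rangle$ are centred. A particle starting in $S_1$ has $\operatorname{Var}\varphi(X_t)=2t+O(e^{-c/t})$. If $n$ particles start in $S_1$, independence gives, for small $t$,

$$\mathbf E\mathcal F_4[\rho_t^N]\ge nt/N^2.\tag{5.3}$$

For the SPDE, $\bar m_s:=\mathbf Em_s=H_s*m_0$, and Itô's isometry gives

$$\mathbf E\mathcal F_4[m_t]=\frac2N\int_0^t\sum_j\theta_j^2\,\mathbf E\big|\langle f(m_s)e_j,\nabla H_{t-s}*\varphi\rangle\big|^2ds.\tag{5.4}$$

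Set $\Theta_*=(N\log N)^{d/(d+2)}$.

*Case 1: $\Theta\le\Theta_*$.* Here the noise has too few modes for a concentrated cloud. Start all particles at $0$, and take $t=c_1\Theta_*^{-2/d}$, so that $\epsilon^2\le t$ for large $N$. The weight $w(x)=1+(|x|^2/t)^d$ satisfies $\int w^{-1}\lesssim t^{d/2}$, and $\langle\bar m_s,w\rangle\lesssim1$ for $s\le t$. By Cauchy–Schwarz,

$$\mathbf E\|f(m_s)\|_{L^1}^2\le K^2\langle\bar m_s,w\rangle\int w^{-1}\lesssim t^{d/2}.$$

So (5.4) is at most $C\Theta t^{1+d/2}/N\le Cc_1^{d/2}t/N$. For small $c_1$, comparison with (5.3) for $n=N$ yields $\operatorname{Err}(\mathcal F_4)\ge t/(2N)$, as required.

*Case 2: $\Theta>\Theta_*$.* Here $f$ is too small for a dilute cloud. Let $n=(2\nu+1)^d$, $\nu\in\mathbb N$, be the largest number of this form not exceeding $c_2\Theta_*$. The small constant $c_2$ is chosen at the end, and the constants until then do not depend on it. Place $n$ particles on the grid $\{i/(16\nu):|i|_\infty\le\nu\}$ and the others at $x_*$.

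Take $s_0=n^{-2/d}$ and $t=c_3/\log N$. For $c_3$ small, Gaussian tail bounds give, for all $s\le t$:

- $\int_{S_4}\bar m_s\le2n/N$ and $\int_{S_5\setminus S_4}\bar m_s\le N^{-10}$;
- $|\nabla H_s*\varphi|\le N^{-10}$ outside $S_4$;
- $|\nabla H_s(x-y)|\le N^{-10}$ for $x\in S_4$ and $y\notin S_5$.

For $s\in[s_0,t]$ we also have $\bar m_s\lesssim n/N$ on $S_4$, because the grid spacing is comparable to $\sqrt{s_0}$.

Define

$$V=\mathbf E\int_0^t\!\int_{S_4}f(m_s)^2\,dx\,ds<\infty,\qquad\|u\|_*^2=\mathbf E\int_{s_0}^t\!\int_{S_4}u_s^2\,dx\,ds.$$

Bessel's inequality in (5.4) gives

$$\mathbf E\mathcal F_4[m_t]\lesssim(V+N^{-10})/N.\tag{5.5}$$

Using $f(u)^2\le K^2u$ before time $s_0$, and $|f(u)|\le\lambda u$ afterwards, we get

$$\sqrt V\le C\sqrt{ns_0/N}+\lambda\|m\|_*.\tag{5.6}$$

The mild form of (1.2) is $m=\bar m-\mathcal I(f(m))$, where

$$\mathcal I(u)_s=\sqrt{\frac2N}\sum_j\theta_j\int_0^s\nabla H_{s-s'}*(u_{s'}e_j)\cdot dB^j_{s'}.$$

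From $2\int_0^\infty\|\nabla H_s*v\|_{L^2}^2\,ds\le\|v\|_{L^2}^2$ and (1.8) we obtain

$$\|\mathcal I(u)\|_*^2\le\frac\Theta N\,\mathbf E\int_0^t\|u_s\|_{L^2}^2\,ds.$$

Apply this to the restrictions of $f(m)$ to $S_4$ and to $S_5\setminus S_4$. For the restriction to $S_5^c$, use the pointwise bound on $\nabla H$ and $\|f(m_s)\|_{L^1}\le K$. Altogether,

$$\|m\|_*\le C\frac nN\sqrt t+\sqrt{\Theta/N}\,\big(\sqrt V+CN^{-5}\big).$$

Insert this in (5.6). Since $\lambda\sqrt{\Theta/N}\le\sqrt\kappa<1$, the term containing $\sqrt V$ can be absorbed, and

$$V\lesssim\frac{nt}N\Big(\frac{s_0}t+\frac{\lambda^2n}N\Big)+N^{-10}.$$

Now $s_0/t\to0$ and $\lambda^2n/N\le n/\Theta\le c_2$. For small $c_2$ and large $N$, (5.5) is thus at most $nt/(2N^2)$. By (5.3),

$$\operatorname{Err}(\mathcal F_4)\ge\frac{nt}{2N^2}\gtrsim\frac{\Theta_*}{N^2\log N}=N^{-1}(N\log N)^{-2/(d+2)}.\qquad\square$$

## A Analytic Setup

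### A.1 Calculus on the Space of Probability Measures

If $X_u=X+uY$ has law $\mu_u$ on the torus, the Lions derivative satisfies

$$\frac d{du}G[\mu_u]=\mathbf E\big[D_\mu G[\mu_u](X_u)\cdot Y\big].\tag{A.1}$$

Differentiating the integrated form of (A.1) in a spatial parameter shows that spatial and Lions derivatives commute in $\mathcal M_n$, up to total order $n$.

**Lemma A.1.** *Under Assumption 1.1, for $2\le n\le k$,*

$$\sup_\mu\|h_{\mathcal G}[\mu]\|_{W^{n-2,\infty}}+\|\mathcal V_{\mathcal G}\|_{n-2}\lesssim\|\mathcal G\|_n.$$

**Proof.** By the product rule, $h_{\mathcal G}$ and its restriction to the diagonal have $\mathcal M_{n-2}$ norms $\lesssim\|\mathcal G\|_n$. It remains to check that $G\mapsto\int G(x,\mu)\,\mu(dx)$ is bounded on each $\mathcal M_l$, allowing further spatial parameters. For $l=0$, this follows from Kantorovich duality and $\mathcal W_1\le\mathcal W_2$. The general case follows by induction from

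$$D_\mu\Big(\int G(x,\mu)\,\mu(dx)\Big)(y)=\nabla_xG(y,\mu)+\int D_\mu G(x,\mu,y)\,\mu(dx).\qquad\square$$

The next lemma is Glaeser's inequality [Gla63], written on $\mathcal P$.

**Lemma A.2.** *If $\mathcal G\in\mathcal M_1$ is nonnegative, then $\langle\mu,|D_\mu\mathcal G[\mu]|^2\rangle\le4\|\mathcal G\|_1\,\mathcal G[\mu]$.*

**Proof.** We may assume $K=\|\mathcal G\|_1>0$. Put $\xi=D_\mu\mathcal G[\mu]$, $I=\langle\mu,|\xi|^2\rangle$ and $\mu_u=(\mathrm{id}-u\xi)_\#\mu$. Then $\mathcal W_2(\mu_u,\mu)\le u\sqrt I$. By (A.1) and the Lipschitz bound on $D_\mu\mathcal G$,

$$\frac d{du}\mathcal G[\mu_u]\le-I+2KuI.$$

Hence $0\le\mathcal G[\mu]-uI+Ku^2I$. Take $u=1/(2K)$. □

### A.2 A Heat Kernel Bound

We use Aronson's lower bound [Aro68]. If $a(t,x)$ is bounded and uniformly elliptic and $\tilde b(t,x)$ is bounded, then the fundamental solution associated with $\nabla\cdot(a\nabla)+\tilde b\cdot\nabla$ on $\mathbb R^d$, over a time $t\le T$, is at least $ct^{-d/2}e^{-C|x-y|^2/t}$. The constants depend only on $d$, $T$ and these bounds.

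**Lemma A.3.** *Under Assumption 1.1, uniformly in $\mu\in\mathcal P$ and $t\in(0,T]$,*

$$\bar m_t^\mu\gtrsim H_{ct}*\mu\gtrsim e^{-C/t}.$$

**Proof.** Once its law is frozen, the McKean–Vlasov diffusion has a generator of the above form, with $a=a[\bar m^\mu_t]$ and $\tilde b=b[\bar m_t^\mu]-\nabla\cdot a[\bar m_t^\mu]$. The bounds on these coefficients are uniform in $\mu$. Periodizing Aronson's estimate and integrating against $\mu$ gives the first inequality. The second follows from $H_t\ge(4\pi t)^{-d/2}e^{-d/(16t)}$. □
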